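\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{Syzygies of correspondence scrolls and Poncelet's porism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02. Secondary: 14J28; 14H51; 14H52; 14M12}
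\keywords{Correspondence scroll; K3 carpet; Green's conjecture; Koszul module; Poncelet's porism; Chow form; positive characteristic.}

\begin{document}

\begin{abstract}
We determine, in every characteristic, the first nonlinear step in the resolution of the degenerate K3 surface attached to any $(2,2)$ correspondence between two rational normal curves. It depends only on the degrees, the characteristic, and the Poncelet order of the correspondence. This answers the question of Eisenbud and Schreyer on Green's conjecture for K3 carpets and unions of scrolls. When the degrees are equal, we factor the determinant that controls the middle syzygies over the integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\geq 0$, let $Z\subset\P^1\times\P^1$ be a divisor of type $(2,2)$, and let $a,b\geq 2$. Place rational normal curves of degrees $a$ and $b$ in complementary subspaces of $\P^{a+b+1}$, and join $x$ to $y$ whenever $(x,y)\in Z$. With its natural scheme structure, the result is the \emph{correspondence scroll} $C(Z;(a,b))$ of Eisenbud and Sammartano~\cite{EiSa}. It is an arithmetically Gorenstein degenerate K3 surface, whose general hyperplane section is a canonical curve of genus $a+b+1$. We will call these surfaces \emph{K3 scrolls}.

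In this paper we determine exactly which K3 scrolls satisfy property $N_i$, for all $Z$, $a$, $b$, $i$ and $p$. Recall that $N_i$ means that the ideal is generated by quadrics and that its first $i-1$ modules of syzygies are generated by linear relations. When $a=b$, the purity of the resolution is controlled by one determinant, a polynomial with integer coefficients in the equation of $Z$. We compute this polynomial up to sign.

Correspondence scrolls arose in the work of Eisenbud and Schreyer~\cite{EiSc} on Green's conjecture. A K3 scroll never satisfies $N_{\min(a,b)}$, and it is said to \emph{satisfy Green's conjecture} if it satisfies $N_{\min(a,b)-1}$. Eisenbud and Schreyer studied the K3 carpets, for which $Z$ is twice the diagonal, and the unions of two rational normal scrolls. They asked for which primes $p$ a given carpet satisfies Green's conjecture \cite[Section~4]{EiSc}, and computed the answer up to sectional genus $15$. For unions of scrolls they found extra syzygies when a parameter is a root of unity, and conjectured that, small characteristics aside, this is the only obstruction to a pure resolution when $a=b$.

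In characteristic $0$, Green's conjecture for carpets follows from work of Deopurkar~\cite{D}, based on Voisin's theorem~\cite{V}. Raicu and Sam~\cite{RS}, extending the method of~\cite{AFPRW}, proved it for $p=0$ and for $p\geq\min(a,b)$. We start from their bi-graded Koszul modules. For $p=0$ or $p>i$, the vanishing that we need can also be deduced from their vanishing theorem. The vanishing and nonvanishing for the remaining primes, and the formula for the determinant, require different arguments.

The answer involves the following two notions.

\begin{definition}[Poncelet order and round numbers]
The \emph{Poncelet order} $k(Z)$ is the least integer $k$ such that the equation of $Z$ divides a nonzero form of bidegree $(k,k)$ of the shape
$$
g_1(x)h_2(y)-g_2(x)h_1(y).
$$
If there is no such form we set $k(Z)=\infty$. Note that $k(Z)\geq2$.

If $p>0$, a positive integer is \emph{round} if it has exactly one nonzero digit in base $p$. If $p=0$, every positive integer is round.
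\end{definition}

Our main result, Theorem~\ref{main}, says that for $i\geq 1$ the scroll $C(Z;(a,b))$ satisfies $N_i$ if and only if
$$
i<\min\big(a,\ b,\ 2k(Z)-2\big)
\quad\text{and}\quad
i<m<a+b-i\ \text{ for some round } m.
$$

\begin{example}[K3 carpets]
Let $a\geq b$ and $p>0$. The K3 carpet $X(a,b)$ satisfies Green's conjecture if and only if
$$
b\leq p,\qquad\text{or}\qquad b\leq 2p-2\ \text{ and }\ a\geq 2p .
$$
See Example~\ref{carpets}.
\end{example}

\begin{example}[Poncelet polygons]
Given two transverse smooth conics in the complex plane, let $Z$ consist of the pairs $(x,y)$ in which $x$ is a point of the first conic and $y$ is a line through $x$ tangent to the second. Then $k(Z)$ is the number of sides of a polygon inscribed in the first conic and circumscribed about the second, and is infinite if there is none; see Lemma~\ref{orders} and~\cite{GH}. Thus $C(Z;(a,b))$ violates Green's conjecture exactly when there is such a polygon with at most $(\min(a,b)+1)/2$ sides.
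\end{example}

\begin{example}[Genus 15]
For $a=b=7$, Theorem~\ref{det} gives the determinant as
$$
\pm\,2^{390}\,3^{390}\,5^{315}\;\psi_2^{6370}\,\psi_3^{630}\,\psi_4^{7},
$$
where $\psi_k$ is a form of degree $k^2-1$ that vanishes at a smooth $Z$ exactly when $k(Z)$ divides $k$.
\end{example}

\section{Syzygies and Koszul modules}\label{SectionKoszul}

We write $U_m=H^0(\cO_{\P^1}(m))$, and often identify it with the polynomials of degree at most $m$ in one variable. Projective bundles parametrize quotients. For a graded module $M$ over a polynomial ring we set $K_{i,j}(M)=\Tor_i(M,\Bbbk)_{i+j}$.

The coordinate ring of the rational normal curve of degree $a$ and its canonical module are the $\Sym U_a$-modules
$$
B_a=\bigoplus_m U_{am},\qquad \omega_a=\bigoplus_m U_{am-2}.
$$
Let $f\in U_2\otimes U_2$ be the equation of $Z$. By definition, the homogeneous coordinate ring $R$ of $C(Z;(a,b))$ is given by the exact sequence of $\Sym(U_a\oplus U_b)$-modules
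\begin{equation}\label{ses}
0\longrightarrow \omega_a\otimes\omega_b\xrightarrow{\ f\ } B_a\otimes B_b\longrightarrow R\longrightarrow 0 .
\end{equation}
Property $N_i$ says that $K_{l,j}(R)=0$ for $l\leq i$ and $j\geq2$.

For a vector space $V$, let $L_d(V)$ be the kernel of $V\otimes\Sym^dV\to\Sym^{d+1}V$. The next lemma is a version of Hermite reciprocity; compare \cite{AFPRW,RS}.

\begin{lemma}\label{hermite}
Let $1\leq u\leq a-1$, and set $V=U_{u+1}^*$ and $d=a-1-u$. There are isomorphisms, defined over $\Z$,
$$
K_{u,1}(\omega_a)\cong L_d(V),\qquad K_{u,1}(B_a)\cong U_{u-1}^*\otimes\Sym^dV .
$$
Under them, multiplication by $g\in U_2$ is induced by the transpose $V\to U_{u-1}^*$ of $g:U_{u-1}\to U_{u+1}$.
\end{lemma}

\begin{proof}
Let $c=0$ in the case of $B_a$, and $c=-2$ in the case of $\omega_a$. We identify $\wedge^uU_a$ with the products of the Vandermonde determinant in $x_1,\dots,x_u$ and the symmetric polynomials of degree at most $a-u+1$ in each variable. An element $F(x_1,\dots,x_u;x)$ of $\wedge^uU_a\otimes U_{a+c}$ is a Koszul cycle exactly when it vanishes for $x_u=x$. Dividing by the Vandermonde determinant in all $u+1$ variables identifies the space of cycles with
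$$
H^0\big(\P^u\times\P^1,\ \cO(d+1,\,d+1+c)\big),\qquad \P^u=\Sym^u\P^1 .
$$

Now $\P^u\times\P^1$ is the incidence divisor in $\Sym^{u+1}\P^1\times\P^1=\P(V)\times\P^1$. It has type $(1,u+1)$, and the line bundle above is the restriction of $\cO(d+1,c)$. The restriction sequence gives an exact sequence
$$
0\to U_c\otimes\Sym^{d+1}V\to\{\text{cycles}\}\to U_{u-1-c}^*\otimes\Sym^dV\to U_{-c-2}^*\otimes\Sym^{d+1}V .
$$
If $c=0$, the last term is zero and the first is the space of boundaries $\wedge^{u+1}U_a$. If $c=-2$, there are no boundaries, the first term is zero, and the last map is multiplication. The construction commutes with $g:\cO_{\P^1}(-2)\to\cO_{\P^1}$.
\end{proof}

Given vector spaces $V_1,V_2$ and a subspace $K\subseteq V_1\otimes V_2$, set
$$
T_{d,e}=\Sym^dV_1\otimes\Sym^eV_2,\qquad
W_{d,e}(K)=\frac{V_1\otimes V_2\otimes T_{d,e}}{L_d(V_1)\otimes L_e(V_2)+K\otimes T_{d,e}} .
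$$
These are the components of the bi-graded Koszul module of~\cite{RS}, where the syzygies of carpets are described in this way.

\begin{prop}\label{reduction}
If $i<\min(a,b)$, then $K_{i,j}(R)=0$ for $j\geq3$, and
$$
K_{i,2}(R)=\bigoplus_{u+v=i,\ u,v\geq1}W_{a-1-u,\ b-1-v}(K_f^{u,v}).
$$
Here $K_f^{u,v}\subset U_{u+1}^*\otimes U_{v+1}^*$ is the annihilator of $f\cdot(U_{u-1}\otimes U_{v-1})$, and has dimension $2u+2v+4$. If $i=\min(a,b)$, then $K_{i,2}(R)\neq0$.
\end{prop}

\begin{proof}
By the Eagon--Northcott complex, the nonzero Koszul groups of $B_a$ are $K_{0,0}$ and $K_{u,1}$ for $1\leq u\leq a-1$. Those of $\omega_a$ are $K_{u,1}$ for $0\leq u\leq a-2$ and $K_{a-1,2}$. Write $B=B_a\otimes B_b$ and $\omega=\omega_a\otimes\omega_b$. From \eqref{ses} we get
$$
K_{i,j}(\omega)\to K_{i,j}(B)\to K_{i,j}(R)\to K_{i-1,j+1}(\omega)\to K_{i-1,j+1}(B).
$$
Let $j\geq2$. By the K\"unneth formula the last term vanishes, and so does the second if $j\geq3$. The fourth vanishes for $i<\min(a,b)$, and is nonzero for $i=\min(a,b)$ and $j=2$. For $j=2$, the cokernel of the first map is the stated sum, by Lemma~\ref{hermite}.
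\end{proof}

We regard the elements of $V_1^*\otimes V_2^*$ as matrices, and call $K$ \emph{nonresonant} if $K^\perp$ contains no nonzero matrix of rank at most $2$. An element of $V_1\otimes V_2\otimes T_{d,e}$ is a polynomial function of a triple $(F,\alpha,\beta)$, where $F$ is a matrix, $\alpha\in V_1^*$ and $\beta\in V_2^*$. It lies in $L_d(V_1)\otimes L_e(V_2)$ if and only if it vanishes on all triples
\begin{equation}\label{triples}
(\alpha\otimes\beta'+\alpha'\otimes\beta,\ \alpha,\ \beta).
\end{equation}
Indeed, the triples with $\alpha'=0$ cut out $L_d(V_1)$ in the first factor, and those with $\beta'=0$ cut out $L_e(V_2)$ in the second.

\begin{lemma}\label{easy}
\begin{enumerate}
\item If $W_{d,e}(K)=0$, then $W_{d',e'}(K)=0$ for $d'\geq d$ and $e'\geq e$.
\item If $K$ is resonant, then $W_{d,e}(K)\neq0$ for all $d,e\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum of the $W_{d,e}(K)$ is a module over $\Sym(V_1\oplus V_2)$, generated in bidegree $(0,0)$.

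(2) A nonzero $F\in K^\perp$ of rank at most $2$ occurs in a triple \eqref{triples} with $\alpha,\beta\neq0$. Evaluation at this triple is a nonzero functional on $W_{d,e}(K)$.
\end{proof}

\section{Vanishing and nonvanishing}\label{SectionVanishing}

Throughout this section $\dim V_1=u+2$ and $\dim V_2=v+2$, with $u,v\geq1$. We will realize $W_{d,e}(K)$ on a resolution of the variety $\Sigma\subset\P(V_1\otimes V_2)$ of matrices of rank at most $2$. The characteristic will then enter only through the symmetric and divided powers $\Sym^q$ and $D^q$ of a bundle of rank $2$.

Let $G$ be the Grassmannian of rank $2$ quotients $V_1\to Q$, let $\lambda=\det Q$, and let $Y=\P_G(Q\otimes V_2)$. A point of $Y$ is a plane $\Pi\subset V_1^*$ together with a nonzero matrix $F\in\Pi\otimes V_2^*$, up to scalars. The sections $V_1\otimes V_2$ of $\cO_Y(1)$ define a birational morphism $Y\to\Sigma$, and $K$ is nonresonant exactly when it generates $\cO_Y(1)$. We have
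$$
n:=\dim Y=2u+2v+3,\qquad \omega_Y=\lambda^{v-u}(-2v-4).
$$
Set
$$
\cF_{d,e}=\Sym^{d+e}Q\otimes\lambda^{-e}(e).
$$
Since $(\Sym^qQ)^*=D^qQ\otimes\lambda^{-q}$, we have
\begin{equation}\label{dual}
\cF_{d,e}^*\otimes\omega_Y=D^{d+e}Q\otimes\lambda^{v-u-d}(-e-2v-4).
\end{equation}

The maps $V_1\to Q$ and $V_2\to Q^*(1)=Q\otimes\lambda^{-1}(1)$ give a map $T_{d,e}\to H^0(\cF_{d,e})$. Its image generates $\cF_{d,e}$ at the points where $F$ has rank $2$. Concretely, let $\alpha,\alpha'$ be a basis of $\Pi$ and write $F=\alpha\otimes\beta'+\alpha'\otimes\beta$. The section defined by $t\in T_{d,e}$ is a form on $\Pi$ whose value at $\alpha$ is $\pm t(\alpha,\beta)$. By \eqref{triples}, we obtain inclusions
\begin{equation}\label{inclusions}
T_{d,e}\subseteq H^0(\cF_{d,e}),\qquad
\frac{V_1\otimes V_2\otimes T_{d,e}}{L_d(V_1)\otimes L_e(V_2)}\subseteq H^0(\cF_{d,e}(1)).
\end{equation}
Thus $W_{d,e}(K)=0$ if and only if $K\cdot T_{d,e}=(V_1\otimes V_2)\cdot T_{d,e}$ in $H^0(\cF_{d,e}(1))$.

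\begin{lemma}\label{cohomology}
Let $\cF=\cF_{v,u}$ and $\cF'=D^{u+v}Q\otimes\lambda^{-u}(u)$. In every characteristic:
\begin{enumerate}
\item $H^*(\cF(-j))=0$ for $1\leq j\leq n-u$;
\item $\cF$ and $\cF(1)$ have no higher cohomology, and for $(d,e)=(v,u)$ both inclusions \eqref{inclusions} are equalities;
\item $\cF^*\otimes\omega_Y=\cF'(-n-1)$.
\end{enumerate}
If $u+v+1$ is round, then $H^*(\cF(-j))=0$ for $1\leq j\leq n$.
\end{lemma}

\begin{proof}
For $u<j\leq u+2v+3=n-u$, the bundle $\cF(-j)$ has no cohomology on the fibers $\P^{2v+3}$ of $Y\to G$.

Suppose $j\leq u$. On $\P_G(Q)$ consider the tautological sequence $0\to\cB\to Q\to\cA\to0$. The cohomology of $\cF(-j)$ is that of $\cA^{u+v}\otimes\lambda^{-u}\otimes\Sym^{u-j}(Q\otimes V_2)$ on $\P_G(Q)$. This bundle has a filtration with quotients
$$
\cA^{v+l}\otimes\cB^{-j-l}\otimes\Sym^lV_2\otimes\Sym^{u-j-l}V_2,\qquad 0\leq l\leq u-j .
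$$
The variety $\P_G(Q)$ is also the $\P^u$-bundle $\P(\Omega^1(1))$ over $\P(V_1)$. In this description $\cB$ is the tautological line bundle and $\cA$ is the pullback of $\cO(1)$. Hence the quotients with $1\leq j+l\leq u$ have no cohomology. This proves (1).

For $j=0$ only $l=0$ contributes, and its cohomology is $T_{v,u}$ in degree $0$. For $j=-1$ only $l=0,1$ contribute. Their cohomology lies in degree $0$ and is
$$
L_v(V_1)\otimes\Sym^{u+1}V_2\qquad\text{and}\qquad\Sym^{v+1}V_1\otimes V_2\otimes\Sym^uV_2 .
$$
Comparing dimensions in \eqref{inclusions} gives (2). Statement (3) is a case of \eqref{dual}.

The natural map $D^qQ\to\Sym^qQ$ is multiplication by $\binom qr$ on the weight space $(q-r,r)$. If $q+1$ is round, all these binomial coefficients are nonzero in $\Bbbk$, by Lucas' theorem. So $\cF'\cong\cF$ when $u+v+1$ is round. In that case $\cF(-j)$ is Serre dual to $\cF(j-n-1)$, and the range $n-u<j\leq n$ follows from the range $1\leq j\leq u$.
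\end{proof}

For the nonvanishing we use a well-known homomorphism of $GL_2$-modules, a special case of those of Carter and Payne~\cite{CP}.

\begin{lemma}\label{bol}
Suppose $p>0$ and $q=m+j-1$, where $m$ is a positive multiple of $p^r$ and $0<j<p^r$. Then there is a nonzero map $D^{q-2j}Q\otimes\lambda^j\to D^qQ$.
\end{lemma}

\begin{proof}
Let $\partial^{(j)}x^s=\binom sjx^{s-j}$ be the Hasse derivative. For $\gamma\in GL_2$, let $\ell$ be the denominator of the M\"obius transformation $\gamma(x)$. Bol's classical identity
$$
\partial^{(j)}\big(\ell^{\,j-1}\cdot h\circ\gamma\big)=(\det\gamma)^j\,\ell^{-j-1}\cdot(\partial^{(j)}h)\circ\gamma
$$
holds in characteristic $0$ and has integer coefficients, so it holds over $\Bbbk$. Since $j<p^r$, the operator $\partial^{(j)}$ commutes with multiplication by $\ell^m$. We may therefore replace the exponents $j-1$ and $-j-1$ by $q$ and $q-2j$.

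Taking $\gamma(x)=1/x$ shows that $\partial^{(j)}$ maps $U_q$ into $U_{q-2j}$. Thus it defines an equivariant map $\Sym^q\to\Sym^{q-2j}\otimes\det^j$, which is nonzero because $\partial^{(j)}x^j=1$. Apply this map to $Q^*$ and dualize.
\end{proof}

\begin{thm}\label{vanishing}
Let $K\subseteq V_1\otimes V_2$ be nonresonant, and let $d\geq v$ and $e\geq u$.
\begin{enumerate}
\item If there is a round $m$ with $u+v<m\leq d+e+1$, then $W_{d,e}(K)=0$.
\item If there is no such $m$, and moreover $\dim K=2u+2v+4$ and $e=2u-1$, then $W_{d,e}(K)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{easy} we may decrease $d$ and $e$ until $d+e+1=m$, keeping $d\geq v$ and $e\geq u$. Choose surjections $V_1'\to V_1$ and $V_2'\to V_2$ from spaces of dimensions $e+2$ and $d+2$. The preimage $K'$ of $K$ has the same annihilator as $K$, so it is nonresonant, and $W_{d,e}(K')$ maps onto $W_{d,e}(K)$. Hence we may assume that $(d,e)=(v,u)$ and that $u+v+1$ is round.

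Since $K$ generates $\cO_Y(1)$, the Koszul complex
\begin{equation}\label{koszul}
\cdots\to\wedge^3K\otimes\cF(-2)\to\wedge^2K\otimes\cF(-1)\to K\otimes\cF\to\cF(1)\to0
\end{equation}
is exact. By Lemma~\ref{cohomology} we have $H^j(\cF(-j))=0$ for all $j\geq1$. It follows that $K\otimes H^0(\cF)\to H^0(\cF(1))$ is surjective. By Lemma~\ref{cohomology}(2) its cokernel is $W_{v,u}(K)$.

(2) Here $p>0$. Set $q=d+e$, and let $m=cp^r$, with $0<c<p$, be the largest round number not exceeding $q+1$. Then $j=q+1-m$ is less than $p^r$. By hypothesis $m\leq u+v$ and $e=2u-1$, so
$$
j\geq d+e+1-u-v=d+u-v>0 .
$$
On the other hand, \eqref{dual} and $e=2u-1$ give
$$
\cF_{d,e}^*\otimes\omega_Y(n)=D^qQ\otimes\lambda^{-(d+u-v)} .
$$
By Lemma~\ref{bol}, this bundle receives a nonzero map from $D^{q-2j}Q\otimes\lambda^{j-(d+u-v)}$, which is globally generated. So there is a nonzero homomorphism $\cF_{d,e}\to\omega_Y(n)$.

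Since $\dim K=n+1$, the morphism $\pi:Y\to\P(K)=\P^n$ is surjective and generically finite. Pushing forward and applying the trace of Grothendieck duality, we obtain
$$
\sigma:\pi_*\cF_{d,e}\longrightarrow\omega_{\P^n}(n)=\cO_{\P^n}(-1).
$$
Duality over the open set where $\pi$ is finite shows that $\sigma\neq0$; separability is not needed for this. As $\cO(-1)$ has no sections, $\sigma$ kills $T_{d,e}$.

Suppose now that $W_{d,e}(K)=0$. Let $M$ be the $\Bbbk(\P^n)$-span of $T_{d,e}$ in the generic stalk of $\cF_{d,e}$, and fix $0\neq\kappa\in K$. Since $K\cdot T_{d,e}=(V_1\otimes V_2)\cdot T_{d,e}$, the space $M$ is stable under multiplication by $w/\kappa$ for every $w\in V_1\otimes V_2$. These functions generate the finite extension $\Bbbk(Y)$ of $\Bbbk(\P^n)$, so $M$ is a $\Bbbk(Y)$-subspace. But $T_{d,e}$ generates $\cF_{d,e}$ generically, so $M$ is the whole stalk. Thus $\sigma=0$, a contradiction.
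\end{proof}

\section{Poncelet order and property $N_i$}

It remains to decide when the subspaces $K_f^{u,v}$ are resonant.

\begin{lemma}\label{resonance}
For $u,v\geq1$, the space $K_f^{u,v}$ is resonant if and only if
$$
k(Z)\leq\min(u,v)+1.
$$
\end{lemma}

\begin{proof}
Resonance means that $f$ divides a nonzero form $g_1(x)h_2(y)-g_2(x)h_1(y)$ of bidegree $(u+1,v+1)$. Multiplication by a form $g(x)h(y)$ preserves this shape, so the inequality implies resonance.

For the converse, suppose first that $Z$ contains a fiber of one of the projections. Then $f$ is a linear form in one variable times a form that is linear in that variable. So $f$ has rank at most $2$, and $k(Z)=2$.

Otherwise we may cancel the common factors of $g_1,g_2$ and of $h_1,h_2$ without losing divisibility by $f$. The maps $\varphi=g_1/g_2$ and $\varphi'=h_1/h_2$ then satisfy $\varphi(x)=\varphi'(y)$ on the scheme $Z$. Pulling back $\cO(1)$ to $Z$ gives $2\deg\varphi=2\deg\varphi'$. Hence $k(Z)\leq\deg\varphi\leq\min(u,v)+1$.
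\end{proof}

The proof shows that, when $Z$ contains no fiber, $k(Z)$ is the least degree of nonconstant maps $\varphi,\varphi':\P^1\to\P^1$ with $\varphi(x)=\varphi'(y)$ on $Z$.

\begin{lemma}\label{orders}
\begin{enumerate}
\item If $Z$ is smooth, then $k(Z)$ is the order of $\cO_Z(1,-1)$ in $\mathrm{Pic}^0Z$.
\item If $f=(x-y)(x-ty)$ with $t\neq0,1$, then $k(Z)$ is the multiplicative order of $t$.
\item If $f=(x-y)^2$, then $k(Z)=p$ when $p>0$, and $k(Z)=\infty$ when $p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Maps $\varphi,\varphi'$ of degree $k$ give $\cO_Z(k,0)\cong\cO_Z(0,k)$. Conversely, the two projections of the genus one curve $Z$ are quotients by involutions, whose composite is translation by $\cO_Z(1,-1)$. If this translation has order $k$, the involutions generate a group of order $2k$. The quotient of $Z$ by this group is $\P^1$, and the quotient map factors through each projection by a map of degree $k$.

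(2) We must have $\varphi(tx)=\varphi(x)$, so the order of $t$ is at most $\deg\varphi$. If $t^k=1$, then $f$ divides $x^k-y^k$.

(3) We must have $\varphi=\varphi'$ and $d\varphi=0$, so $p>0$ and $p$ divides $\deg\varphi$. Conversely, $f$ divides $x^p-y^p$.
\end{proof}

\begin{thm}\label{main}
Let $Z\subset\P^1\times\P^1$ be any divisor of type $(2,2)$, and let $a,b\geq2$ and $i\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item The correspondence scroll $C(Z;(a,b))$ satisfies $N_i$.
\item We have $i<\min(a,b,2k(Z)-2)$, and there is a round integer $m$ with $i<m<a+b-i$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf 2) $\Rightarrow$ 1)} Let $u,v\geq1$ with $l=u+v\leq i$, and set $d=a-1-u$ and $e=b-1-v$. Then $d\geq v$ and $e\geq u$, and
$$
u+v<m\leq a+b-1-l=d+e+1.
$$
Also $\min(u,v)\leq i/2<k(Z)-1$, so $K_f^{u,v}$ is nonresonant by Lemma~\ref{resonance}. Theorem~\ref{vanishing}(1) gives $W_{d,e}(K_f^{u,v})=0$, and Proposition~\ref{reduction} gives $N_i$.

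{\bf 1) $\Rightarrow$ 2)} By Proposition~\ref{reduction} we have $i<\min(a,b)$. Write $k=k(Z)$. If $2k-2\leq i$, then the summand of $K_{2k-2,2}(R)$ with $u=v=k-1$ is nonzero, by Lemmas~\ref{resonance} and~\ref{easy}. Hence $i<2k-2$.

Suppose that no round number lies strictly between $i$ and $a+b-i$. Let $cp^r$ be the largest round number not exceeding $i$. Then $(c+1)p^r$ is round and lies in the interval $(i,2i]$, so $a+b-i\leq2i$. Since $a>i$, this gives $b<2i$. Therefore
$$
u=b-i\qquad\text{and}\qquad v=2i-b
$$
are positive integers with sum $i$. For this pair $K_f^{u,v}$ is nonresonant, $d=a-1-u\geq v$, and $e=b-1-v=2u-1$. Theorem~\ref{vanishing}(2) gives $K_{i,2}(R)\neq0$, a contradiction.
\end{proof}

\begin{cor}\label{green}
For $a\geq b\geq2$, the scroll $C(Z;(a,b))$ satisfies Green's conjecture if and only if $b\leq2k(Z)-2$ and there is a round integer $m$ with $b\leq m\leq a$.
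\end{cor}

\begin{proof}
Take $i=b-1$.
\end{proof}

\section{The determinant}

In this section $a=b\geq3$. By the proof of Proposition~\ref{reduction}, the group $K_{a-1,2}(R)$ is the cokernel of
$$
\mu_f:K_{a-1,2}(\omega_a\otimes\omega_a)\longrightarrow K_{a-1,2}(B_a\otimes B_a).
$$
By Lemma~\ref{hermite} this map is defined over $\Z$. It is the sum of square blocks of size $uv\binom au\binom av$, indexed by the pairs $u,v\geq1$ with $u+v=a-1$. Thus $\det\mu_f$ is a polynomial with integer coefficients in the nine coefficients of $f$, well defined up to sign.

For $k\geq2$, let $\psi_k(f)$ be the determinant of the map of free modules of rank $k^2-1$
$$
f:H^1\big(\cO_{\P^1\times\P^1}(k-2,-k-2)\big)\longrightarrow H^1\big(\cO_{\P^1\times\P^1}(k,-k)\big).
$$
Over a field, the kernel of this map is $H^0(\cO_Z(k,-k))$. So for smooth $Z$ we have $\psi_k(f)=0$ exactly when $k(Z)$ divides $k$. In this sense $\psi_k$ is a division polynomial.

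\begin{thm}\label{det}
We have
$$
\det\mu_f=\pm\prod_{s=1}^{a-1}s^{\gamma_s}\cdot\prod_{2\leq k\leq(a+1)/2}\psi_k(f)^{m_k},
\qquad
m_k=\frac{2ak}{a+1}\binom{2a+2}{a+1-2k},
$$
where $\gamma_s$ is the coefficient of $y^{a-3}z^{2s-a}$ in
$$
\frac{(z-z^{-1})\,(1-y^2)^{2a+1}}{\big((1-yz)(1-yz^{-1})\big)^{a+2}} .
$$
\end{thm}

We treat one block at a time, using the notation of Section~\ref{SectionVanishing} over $\Z$. Now $n+1=2a+2$, and $\Sigma$ has codimension $uv$. Let $\rho$ be a generic map from $V_1\otimes V_2$ to a free module $N$ of rank $uv$, and let $\Delta(\rho)$ be the determinant of the induced map
$$
L_v(V_1)\otimes L_u(V_2)\longrightarrow N\otimes T_{v,u}.
$$
The corresponding block of $\mu_f$ has determinant $\Delta(\rho_f)$, where $\rho_f$ is the transpose of multiplication by $f$.

Let $\Ch(\rho)$ be the Chow form of $\Sigma$, normalized to be a primitive integer polynomial. It is irreducible over $\C$. Since $\Sigma$ is flat over $\Z$, it specializes to the Chow form over every field. Thus, over any algebraically closed field, $\Ch(\rho)\neq0$ exactly when $\rho$ is surjective with nonresonant kernel.

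The next proposition is in the spirit of the formulas for Chow forms in \cite{ESW,AFRW}, and of the formula of Hirschowitz and Ramanan~\cite{HR}. The computation of the constant is modeled on Jantzen's sum formula~\cite{J}. We write $E=\C^2$, regard symmetric Laurent polynomials in $z$ as virtual characters of $SL(E)$, and set $P(x)=(1-xz)(1-xz^{-1})$.

\begin{prop}\label{constant}
Let $H_{u,v}(z)$ be the coefficient of $x^{v-1}y^{u-1}$ in
$$
\frac{(1-xy)^{2a+2}}{P(x)^{u+2}P(y)^{v+2}},
$$
and let $h_r$ be the multiplicity of $\Sym^{a-1-2r}E$ in $H_{u,v}$. Then
$$
\Delta=\pm\prod_{1\leq r\leq(a-1)/2}\Big(\frac{a-r}{r}\Big)^{h_r}\cdot\Ch^a .
$$
\end{prop}

\begin{proof}
By Theorem~\ref{vanishing}(1) over $\C$, the polynomial $\Delta$ does not vanish off the Chow hypersurface. Hence $\Delta=c\cdot\Ch^w$ for some $w$ and some nonzero integer $c$. Comparing the characters by which $GL(N)$ acts gives $\rank T_{v,u}=w\deg\Sigma$. By Lemma~\ref{cohomology}, the Hilbert polynomial of $\cF$ is $\rank T_{v,u}\cdot\binom{t+n}{n}$. Its leading coefficient shows that $w=\rank\cF=a$.

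Fix a prime $p$, and work over the ring $\Lambda$ of Witt vectors of $\overline{\mathbb F}_p$. Choose $\rho$ with $\Ch(\rho)$ a unit, and set $K=\ker\rho$. The complex \eqref{koszul} is exact on $Y_\Lambda$, and parts (1)--(3) of Lemma~\ref{cohomology} hold over $\Lambda$ by base change. In particular $K\otimes H^0(\cF)\to H^0(\cF(1))$ is injective, with cokernel of length $\ord_pc$.

For a sheaf whose cohomology has finite length, let $\chi$ be the alternating sum of the lengths. This applies to $\cF(-j)$ and $\cF'(-j)$ for $1\leq j\leq n$, since they have no cohomology in characteristic $0$. From \eqref{koszul} we get
$$
\ord_pc=-\sum_{l=2}^{n+1}(-1)^l\binom{n+1}{l}\chi(\cF(1-l)).
$$
By Lemma~\ref{cohomology}(1), only the terms $l=n+2-j$ with $1\leq j\leq u$ contribute. Serre duality over $\Lambda$ pairs torsion in degree $i$ with torsion in degree $n+1-i$. As $n+1$ is even, $\chi(\cF(1-l))=\chi(\cF'(-j))$.

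Let $\cT$ be the cokernel of the natural injection $\cF'\to\cF$. Since $\cF(-j)$ has no cohomology, $\chi(\cF'(-j))=-\chi(\cT(-j))$. Therefore
\begin{equation}\label{sumformula}
\ord_pc=\sum_{j=1}^{u}(-1)^{j-1}\binom{2a+2}{j-1}\chi(\cT(-j)).
\end{equation}

The weight space $(a-1-r,r)$ of the $GL_2$-module $\Sym^{a-1}/D^{a-1}$ has length $\ord_p\binom{a-1}{r}$. So in the Grothendieck group of representations over $\overline{\mathbb F}_p$, its composition factors add up to
$$
\sum_{1\leq r\leq(a-1)/2}\ord_p\Big(\frac{a-r}{r}\Big)\,\big[\Sym^{a-1-2r}\otimes{\det}^r\big].
$$
Hence $\chi(\cT(-j))$ is the same combination of the ordinary Euler characteristics
$$
\chi_{r,j}=\chi\big(G,\ \Sym^{a-1-2r}Q\otimes\lambda^{r-u}\otimes\Sym^{u-j}(Q\otimes V_2)\big),
$$
which we may compute over $\C$. There the bundle is a sum of Schur powers $S_\nu Q$ with $\nu_1+\nu_2=v-j$ and $\nu_2\geq-u$. By Bott's theorem, $\chi(S_\nu Q)$ is $\dim S_\nu V_1$ if $\nu_2\geq0$, and is zero otherwise. By Cauchy's formula, this is the multiplicity of $S_\nu E$ in $\Sym^{v-j}(V_1\otimes E)$. Since representations of $SL(E)$ are self-dual, $\chi_{r,j}$ is the multiplicity of $\Sym^{a-1-2r}E$ in
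$$
\Sym^{v-j}(V_1\otimes E)\otimes\Sym^{u-j}(V_2\otimes E).
$$
The character of this representation is the coefficient of $x^{v-j}y^{u-j}$ in the series $P(x)^{-u-2}P(y)^{-v-2}$. Substituting in \eqref{sumformula} gives $\ord_pc=\sum_rh_r\ord_p\frac{a-r}{r}$, as required.
\end{proof}

To evaluate the Chow form at $\rho_f$, consider pairs $\Gamma$ of disjoint lattice paths with steps $(1,0)$ and $(0,1)$, one from $(1,0)$ to $(u+1,v)$ and the other from $(0,1)$ to $(u,v+1)$. For $1\leq l\leq a$, such a pair meets the line $i+j=l$ in two points $(i,j)$ and $(i',j')$. We call $|i-i'|$ the \emph{width} of $\Gamma$ at $l$. Let $e_k(u,v)$ be the number of $(\Gamma,l)$ for which the width is $k$.

\begin{prop}\label{chow}
We have $\Ch(\rho_f)=\pm\prod_{k\geq2}\psi_k(f)^{e_k(u,v)}$.
\end{prop}

\begin{proof}
We first consider the forms $f_t=(x-y)(x-ty)$. Write $[k]=1+t+\cdots+t^{k-1}$, and write $\doteq$ for equality up to a unit of $\C[t,t^{-1}]$.

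The map defining $\psi_k$ is $U_{k-2}\otimes U_k^*\to U_k\otimes U_{k-2}^*$. For $f_t$, in the monomial bases and their duals, it sends
$$
(i,j)\longmapsto(i+2,j)-(1+t)\,(i+1,j-1)+t\,(i,j-2),
$$
where terms outside the range are omitted. It splits into blocks according to $j-i$. The blocks with $j-i\leq0$ are triangular with $1$ on the diagonal, and those with $j-i\geq2$ are triangular with $t$ on the diagonal. The remaining block is tridiagonal of size $k-1$, with determinant $\pm[k]$. Thus
\begin{equation}\label{psi}
\psi_k(f_t)=\pm t^{\binom k2}[k].
\end{equation}

Next let $F_{ij}\in V_1\otimes V_2$ be the functional that extracts the coefficient of $x^iy^j$, and let $A_l$ be the span of the $F_{ij}$ with $i+j=l$. Regard $\Ch$ as a form in the Pl\"ucker coordinates of $K=\ker\rho$, and restrict it to subspaces
\begin{equation}\label{triangular}
K=A_0\oplus K_1\oplus\cdots\oplus K_a\oplus A_{a+1},\qquad K_l\subseteq A_l,\quad\dim K_l=2 .
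\end{equation}
The first nonzero antidiagonal of a matrix of rank at most $2$ has at most two nonzero entries, since three would give a nonzero triangular $3$-minor. So $K$ is nonresonant whenever all Pl\"ucker coordinates of all the $K_l$ are nonzero. The restriction of $\Ch$ is therefore a constant times a monomial in these coordinates. In particular it is an eigenvector for the torus that rescales the $F_{ij}$.

The $3$-minors form a Gr\"obner basis with their antidiagonal terms as leading terms. The facets of the resulting simplicial complex are the pairs $\Gamma$, each together with the corners $(0,0)$ and $(u+1,v+1)$; see \cite{Stu,HT}. The corresponding initial form of $\Ch$ is, up to a scalar, the product of the Pl\"ucker coordinates indexed by these facets~\cite{KSZ}. Its restriction to the subspaces \eqref{triangular} is nonzero. Restriction is torus equivariant, so all other weight components of $\Ch$ restrict to zero. Hence, up to a scalar, $\Ch(K)$ is the product over all $(\Gamma,l)$ of the Pl\"ucker coordinate of $K_l$ indexed by the two points of $\Gamma$ on the line $i+j=l$.

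Over $\C[t,t^{-1}]$ the map $\rho_{f_t}$ is surjective. Its kernel has the form \eqref{triangular}, with $K_l$ spanned by $\sum F_{ij}$ and $\sum[i]F_{ij}$. The Pl\"ucker coordinates of $K_l$ are $[i']-[i]=t^i[i'-i]$ for $i<i'$. We conclude that
\begin{equation}\label{chowt}
\Ch(\rho_{f_t})\doteq\prod_{k\geq2}[k]^{e_k(u,v)} .
\end{equation}

We now pass to arbitrary $f$, over $\C$. For $l\geq2$, the smooth $Z$ of Poncelet order $l$ form an irreducible locus of codimension one, by Lemma~\ref{orders} and the irreducibility of the modular curve $Y_1(l)$. Let $\Phi_l$ be the equation of its closure. The singular $Z$ form an irreducible hypersurface containing all the $f_t$. By \eqref{psi} and \eqref{chowt}, neither $\psi_k$ nor $\Ch(\rho_f)$ vanishes identically on it.

It follows from Lemma~\ref{resonance} that $\Ch(\rho_f)$ is, up to a scalar, a monomial in the $\Phi_l$. Likewise $\psi_k$ is a product of positive powers of the $\Phi_l$ with $l\mid k$. Since $[k]$ is squarefree, \eqref{psi} and induction on $k$ show that $\Phi_k(f_t)$ is the $k$-th cyclotomic polynomial, up to a unit. So a monomial in the $\Phi_l$ is determined by its restriction to the $f_t$, and \eqref{chowt} proves the proposition up to a rational scalar.

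Finally, both sides are nonzero modulo every prime, as one sees by taking $f_t$ with $t$ transcendental. Both are therefore primitive, and the scalar is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
We must add the exponents of Propositions~\ref{constant} and~\ref{chow} over $u+v=a-1$. We may include the terms $u=0$ and $v=0$, which contribute zero to both sums.

As $(u,v)$ varies, the pairs $\Gamma$ correspond, through their widths, to walks on the positive integers with $a-1$ steps that begin and end at $1$. Each step is $+1$, $-1$, or one of two kinds of $0$. The generating series $M(w)$ of such walks by length satisfies $M=1+2wM+w^2M^2$. Thus $M=C^2$, where $C=1+wC^2$ is the Catalan series. The walks from $1$ to $k$ have generating series $w^{k-1}M^k$. Hence $\sum e_k(u,v)$ is the coefficient of $w^{a-1}$ in $w^{2k-2}C^{4k}$. By Lagrange inversion this is
$$
\frac{4k}{2a+2}\binom{2a+2}{a+1-2k}=\frac{m_k}{a}.
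$$

For the constant, set $\xi=1/(xP(y))$ and $\eta=1/(yP(x))$. Then $H=\sum H_{u,v}$ is the residue at $x=y=0$ of
$$
\frac{(1-xy)^{2a+2}}{P(x)^2P(y)^2}\sum_{u+v=a-1}\xi^v\eta^u
=\frac{xy\,(1-xy)^{2a+1}}{P(x)P(y)}\cdot\frac{\eta^a-\xi^a}{x-y}.
$$
Here we used $xP(y)-yP(x)=(x-y)(1-xy)$. Integrate over a small torus with $|y|<|x|$. The term containing $\xi^a$ is holomorphic in $y$, and contributes nothing. As a function of $x$, the term containing $\eta^a$ has only the pole $x=y$ inside the contour. Taking the residue there shows that $H$ is the coefficient of $y^{a-3}$ in $(1-y^2)^{2a+1}P(y)^{-a-2}$.

The character of $\Sym^{a-1-2r}E$, multiplied by $z-z^{-1}$, is $z^{2(a-r)-a}-z^{2r-a}$. So the product of the constants in Proposition~\ref{constant} is $\prod_ss^{\gamma_s}$.
\end{proof}

\section{Examples}

We end by applying the theorems to the families that motivated the construction.

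\begin{example}[Carpets and ribbons]\label{carpets}
Let $p>0$ and $a\geq b\geq2$. The carpet $X(a,b)$ has $k(Z)=p$, and the round numbers up to $2p$ are $1,\dots,p$ and $2p$. By Corollary~\ref{green}, it satisfies Green's conjecture exactly when $b\leq p$, or $b\leq2p-2$ and $a\geq2p$. The first alternative is the theorem of Raicu and Sam. For instance, in characteristic $3$ the conjecture fails for $X(4,4)$ and $X(5,4)$, and holds for $X(a,4)$ whenever $a\geq6$.

A canonical ribbon of genus $g$ and Clifford index $c\geq2$ is a hyperplane section of $X(g-1-c,c)$, by \cite[Section~8]{BE}, and so has the same Betti numbers. Thus the canonical ribbon conjecture of Bayer and Eisenbud holds for it in characteristic $p$ exactly when $c\leq p$, or $c\leq2p-2$ and $g\geq c+2p+1$.
\end{example}

\begin{example}[Determinants of carpets]
By \eqref{psi} we have $\psi_k=\pm k$ for the carpet. Theorem~\ref{det} gives the following values.
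$$
\begin{array}{c|l|l|l}
a&\prod s^{\gamma_s}&m_2,m_3,\dots&|\det\mu_f|\text{ for }X(a,a)\\ \hline
3&2&3&2^{4}\\
4&3^{6}&32&2^{32}\,3^{6}\\
5&2^{46}\,3^{10}&220,\ 5&2^{266}\,3^{15}\\
6&2^{64}\,5^{120}&1248,\ 72&2^{1312}\,3^{72}\,5^{120}\\
7&2^{390}\,3^{390}\,5^{315}&6370,\ 630,\ 7&2^{6774}\,3^{1020}\,5^{315}
\end{array}
$$
These integers explain the exceptional characteristics found by machine in~\cite{EiSc}. The primes have two sources. Those in the second column affect every $Z$. The remaining factors occur because twice the diagonal has Poncelet order $p$ in characteristic $p$.
\end{example}

\begin{example}[Unions of two scrolls]
For $f=(x-y)(x-ty)$ with $t\neq0,1$ we obtain the reducible K3 surfaces of~\cite{EiSc}. Let $a\geq b\geq2$, and suppose that $p=0$ or $p\geq b$. Then Green's conjecture fails exactly when $t$ is a root of unity of order at most $(b+1)/2$. For $a=b$ this is the behavior predicted by Eisenbud and Schreyer. For $0<p<b$ the same criterion holds if the interval $[b,a]$ contains a round number. If it does not, the conjecture fails for every $t$.
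\end{example}

\begin{example}[Smooth correspondences]
Over $\C$, a smooth $Z$ gives scrolls satisfying Green's conjecture for all $(a,b)$ if and only if $\cO_Z(1,-1)$ is not torsion. The exceptions form a dense countable union of hypersurfaces. If $Z$ is defined over $\mathbb Q$, Mazur's theorem~\cite{Ma} shows that $k(Z)\leq12$ or $k(Z)=\infty$. So if one scroll $C(Z;(a,b))$ satisfies $N_{22}$, then all of them satisfy Green's conjecture.
\end{example}

\begin{example}[Calabi--Yau threefolds]
Eisenbud and Sammartano ask whether the threefolds $C(Z;(b_1,b_2,b_3))$ defined by two trilinear forms \cite[Example~1.5]{EiSa} are smoothable, as carpets are. We do not settle this for all $(b_1,b_2,b_3)$, but over $\C$ there is a simple obstruction. Put $\sigma_1=b_1+b_2+b_3$ and $\sigma_2=b_1b_2+b_1b_3+b_2b_3$. A smoothing would be a Calabi--Yau threefold with a hyperplane class $H$ satisfying $H^3=\sigma_2+2\sigma_1$ and $\chi(H)=\sigma_1+3$. Riemann--Roch and Miyaoka's inequality $c_2\cdot H\geq0$ \cite{Mi} give $H^3\leq6\chi(H)$, that is, $\sigma_2\leq4\sigma_1+18$. In particular there is no smoothing when all $b_i\geq6$.
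\end{example}

\end{document}
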